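\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{THEOREM}
\newtheorem{assu}{Assumption}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\BO}{{\rm BO}}
\newcommand{\tn}[1]{{|\!|\!|} #1 {|\!|\!|}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A Bound on Phonon-Mediated Superconductivity]{A Bound on Phonon-Mediated Superconductivity at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the superconducting order parameter of the Holstein model is bounded by the phonon frequency, up to a logarithmic factor, for every coupling strength and every band structure. The bound holds in the ground state and at temperatures up to the phonon frequency. It follows from an estimate on the error of the Born-Oppenheimer approximation that is proportional to the volume and requires no spectral gap. The main ingredient is a bound on the local density of states, which we derive from the stability of the lattice.
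\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}

In 1950 Fr\"ohlich \cite{Fr1} traced superconductivity to the interaction of the electrons with the vibrations of the lattice. Its energy scale should then be proportional to the phonon frequency $\omega$, and hence to $M^{-1/2}$, with $M$ the mass of the ions. In the theory of Bardeen, Cooper and Schrieffer (BCS) \cite{BCS} both the gap parameter and the critical temperature $T_c$ equal $\omega$ times a function of a dimensionless coupling constant $\lambda$. It is an old question whether strong coupling, or a favorable band structure, can make them much larger than $\omega$.

The standard theory of strong coupling, due to Migdal \cite{Mi} and Eliashberg \cite{El}, suggests that it can. Allen and Dynes \cite{AD} found in 1975 that its energy scale grows like $\sqrt\lambda\,\omega$; rigorous results on the Eliashberg equations can be found in \cite{KAY,Re}. On the other hand, a strong coupling destabilizes the lattice \cite{Fr2}, and this has long been expected to limit superconductivity \cite{CA}. Within Eliashberg theory, Moussa and Cohen \cite{MC} obtained in this way a bound in terms of the bare phonon frequency. In 2018 Esterlis, Kivelson and Scalapino \cite{EKS} conjectured, on the basis of experimental data and of simulations of the Holstein model \cite{Ho}, that $T_c$ is at most a constant times $\omega$ at all couplings.

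The known arguments either stay within an approximate theory or show that a particular state, such as the uniform Fermi liquid, becomes unstable \cite{YA,CEAP}. They do not control the state that takes its place. The lattice may distort in an unknown and possibly aperiodic way, and the distortion may create narrow bands or resonances at the Fermi level, which favor pairing. For the many-electron Holstein model it is known that the ground state is a spin singlet \cite{FL}, and there are results on charge order for static ions \cite{LM}. We are not aware of a previous bound on its superconducting order in terms of $\omega$.

Here we prove such a bound for the {\em order parameter}, which is the quantity that equals the gap in BCS theory. We show that it cannot exceed a universal constant times $\omega\ln^2(e+U/\omega)$, where $U$ is the strength of the static phonon-induced attraction. This holds for the full many-body Hamiltonian and for arbitrary hopping amplitudes. Up to the logarithm, it is the low-temperature counterpart of the conjecture in \cite{EKS}. We stress that we do not prove the conjectured bound on $T_c$ itself.

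The proof answers a second question, namely how accurate the Born-Oppenheimer approximation is for a metal. For molecules this approximation is well understood \cite{Ha,KMSW,Je}, but the proofs rely on a gap in the electronic spectrum and on a fixed number of nuclei. A metal has neither. Perturbation theory about a perfect crystal predicts that the error in the energy per site is nevertheless of order $1/M$, apart from logarithms \cite{Mi,BK}. We prove this for the Holstein model, without any assumption on the positions of the ions. An order parameter of size $\Delta$ costs an electronic excitation energy of order $\Delta^2/U$ per site, again up to a logarithm, and this is how the two questions are related.

\subsection{The Holstein Model}

Let $\Lambda$ be a set of $N$ sites, each carrying one electronic orbital and one ionic coordinate $q_x\in\R$. Let $\mathfrak F$ be the fermionic Fock space over $\C^\Lambda\otimes\C^2$, with annihilation operators $c_{x\sigma}$. In units where $\hbar=k_{\rm B}=1$, the Hamiltonian on $L^2(\R^\Lambda)\otimes\mathfrak F$ is
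\begin{equation}\label{def:H}
H = -\frac 1{2M}\nabla_q^2 + V_0(q) + \sum_{x,y,\sigma} \left( t_{xy} + g\, q_x\,\delta_{xy}\right) c^*_{x\sigma}c_{y\sigma}\,,
\end{equation}
with $g\neq 0$. The chemical potential is included in the diagonal of $t$.

\begin{assu}\label{as}
The matrix $t$ is real and symmetric. The potential $V_0\in C^2(\R^\Lambda)$ satisfies $V_0(q)/|q|\to\infty$ as $|q|\to\infty$, and its Hessian is bounded from above by a constant $\kappa>0$, as a matrix.
\end{assu}

The original Holstein model corresponds to $V_0(q)=\kappa|q|^2/2$. Dispersive and anharmonic phonons are also allowed. Nothing is assumed about the size, the range or the periodicity of $t$, so the dimension plays no role. Our bounds involve only the two energies
\begin{equation}
\omega=\sqrt{\kappa/M}\,, \qquad U = g^2/\kappa\,,
\end{equation}
and the logarithm
\begin{equation}
L = \ln\left( e + U/\omega\right)\,.
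\end{equation}

The free energy of a density matrix $\varrho$ at temperature $T\geq 0$ is
\begin{equation}
\F(\varrho) = \Tr H\varrho + T \Tr \varrho\ln\varrho\,.
\end{equation}
Its minimum $F$ equals $-T\ln\Tr e^{-H/T}$ for $T>0$, and the ground state energy for $T=0$.

We use two measures of superconducting order. The first is the {\em pair amplitude}
\begin{equation}
m(\varrho) = \frac 1N \Tr \left[ (P^*P)^{1/2}\varrho \right]\,, \qquad P = \sum_x c_{x\downarrow}c_{x\uparrow}\,.
\end{equation}
In BCS theory with an on-site attraction $U$, the gap equals $Um$ in the thermodynamic limit, and we call $Um$ the order parameter. The second measure is the {\em number of condensed pairs}
\begin{equation}\label{def:N0}
N_0(\varrho) = \sup\Big\{ \Tr B^*B\varrho \ : \ B=\sum_{i,j} f_{ij}\,c_ic_j\,,\ \sum_{i,j}|f_{ij}|^2=1\Big\}\,,
\end{equation}
where $i$ and $j$ run over sites and spins. It is the largest eigenvalue of the two-particle density matrix \cite{Ya}, and it detects pairing of any symmetry and any total momentum.

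\subsection{The Born-Oppenheimer Hamiltonian}

We take the potential $\phi=gq$ as the ionic variable, regard $V_0$ as a function of $\phi$, and identify vectors in $\R^\Lambda$ with diagonal matrices. For fixed $\phi$ the electrons are free, with one-particle Hamiltonian
\begin{equation}
h = h_\phi = t+\phi\,.
\end{equation}
Their ground state energy, including spin, is $\Tr h-\Tr|h|$. The Born-Oppenheimer Hamiltonian on $L^2(\R^\Lambda)$ is
\begin{equation}\label{def:BO}
H^\BO = -\tfrac 12 U\omega^2\,\nabla_\phi^2 + V(\phi)\,, \qquad V = V_0 + \Tr h - \Tr|h|\,.
\end{equation}
We denote its free energy by $F^\BO$. Since $V_0$ grows faster than linearly, both $F$ and $F^\BO$ are finite, and they converge to the respective ground state energies as $T\to0$.

\subsection{Main Results}

\begin{Theorem}\label{thm:main}
There is a universal constant $C$ such that, under Assumption~\ref{as} and for $0\leq T\leq\omega$,
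\begin{equation}\label{main:en}
- 9\,\frac{T^2}{U} \leq \frac{F-F^\BO}{N} \leq C\,\frac{\omega^2}{U}\,L^3\,.
\end{equation}
Every state $\varrho$ with
\begin{equation}\label{main:app}
\F(\varrho)\leq F + N\omega^2/U
\end{equation}
satisfies
\begin{equation}\label{main:m}
U\, m(\varrho) \leq C\,\omega L^2 + U\sqrt{2/N}
\end{equation}
and
\begin{equation}\label{main:N0}
N_0(\varrho)\leq C\left( 1 + N\,\frac\omega U\, L^{3/2}\right)\,.
\end{equation}
\end{Theorem}

Condition (\ref{main:app}) holds for the Gibbs state and, at $T=0$, for all ground states. It continues to hold if a small symmetry breaking field is added to $H$. In the limit $N\to\infty$ the last term in (\ref{main:m}) disappears. For fixed $t$, $g$ and $V_0$, the order parameter is then $O(M^{-1/2}\ln^2M)$ for large $M$. The isotope law thus holds as an upper bound, apart from the logarithm, at every coupling.

The power of $\omega$ in (\ref{main:en}) cannot be improved, since already for independent molecules with a gap the first correction to $F^\BO$ is of order $1/M$ \cite{BH,Ha}. The power in (\ref{main:m}) and (\ref{main:N0}) is the one predicted by BCS theory at moderate coupling. We do not claim that the powers of $L$ are optimal.

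Note that (\ref{main:m}) is not a bound on the excitation gap, which is of order $U$ in an insulator made of bipolarons. Note also that $\omega$ is the bare frequency, and that (\ref{def:H}) contains neither a repulsion between the electrons nor a coupling of the ions to the hopping amplitudes.

\subsection{Outline of the paper}

Section~\ref{sec:dos} states our estimate on the density of states, Theorem~\ref{thm:dos}. Section~\ref{sec:prel} lists some elementary inequalities. Taking Theorem~\ref{thm:dos} for granted, we prove the upper bound in (\ref{main:en}) in Section~\ref{sec:up}. The lower bound and the bounds on pairing follow in Section~\ref{sec:low}. In Section~\ref{sec:stab} we put the stability of the lattice into a quantitative form, and in Section~\ref{sec:pf} we use it to prove Theorem~\ref{thm:dos}.

From now on energies are measured in units of $U$. Thus $U=1$, and the Hessian of $V_0$ with respect to $\phi$ is at most $1$. The letter $C$ stands for universal constants, whose value may change from line to line.

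\section{Density of States Estimates}\label{sec:dos}

For $0<T\leq\omega$, let $\beta=1/T$, and let
\begin{equation}
\nu(d\phi) = \frac{e^{-\beta H^\BO}(\phi,\phi)}{\Tr e^{-\beta H^\BO}}\,d\phi
\end{equation}
be the distribution of the ions in the Born-Oppenheimer approximation. We write $\Ex$ for the corresponding expectation. For $E>0$, let $\Pi_E$ be the spectral projection of $h$ for the interval $[-E,E]$.

\begin{Theorem}\label{thm:dos}
For all $E>0$,
\begin{equation}\label{dos1}
\Ex \Tr\Pi_E\leq 120\, N E\,.
\end{equation}
There is a universal constant $C_0$ such that, for all $E\geq E_0:=C_0\,\omega L^3$,
\begin{equation}\label{dos2}
\Ex\sum_x (\Pi_E)_{xx}^2 \leq C N E^2\,.
\end{equation}
\end{Theorem}

The first inequality says that the mean density of states at the Fermi level is at most of order $1/U$. It is a version of Fr\"ohlich's condition \cite{Fr2} that the bare coupling constant cannot be large, and it expresses stability under a uniform displacement of the ions. Taken alone, it would lead to an error of order $\omega^{4/3}$ in (\ref{main:en}).

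The second inequality says the same about the {\em local} density of states, in the mean square. It requires displacements that depend on the configuration $\phi$ itself. Moreover, the zero-point motion at a single site is of size $\sqrt\omega$, which for small $\omega$ is much larger than the resolution $E_0$.

\section{Preliminaries}\label{sec:prel}

We write $|v|$ for the Euclidean norm on $\R^\Lambda$ and $\|Y\|_p$ for the Schatten norms of a matrix. If $Y$ depends on $\phi$, we set
\begin{equation}
\tn{Y}_p = \left( N^{-1}\,\Ex\, \|Y\|_p^p\right)^{1/p}\,.
\end{equation}
These norms come from a normalized trace. Hence they satisfy H\"older's inequality and are non-decreasing in $p$.

The map $Y\mapsto \Tr Y_+=\max_{0\leq Q\leq 1}\Tr QY$ is monotone and subadditive on hermitian matrices. Let $\circ$ denote the entrywise product. Schur's product theorem shows that
\begin{equation}\label{schur}
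0\leq Y\leq Y' \quad\text{implies}\quad 0\leq Y\circ Y\leq Y'\circ Y'\,.
\end{equation}
For symmetric matrices and even $n$, writing out $\Tr Y^n$ shows that
\begin{equation}\label{entry}
0\leq Y_{xy}\leq Y'_{xy} \ \text{ for all $x,y$} \quad\text{implies}\quad \|Y\|_n\leq\|Y'\|_n\,.
\end{equation}

Finally, let $d_i$ be fermionic annihilation operators and $\calN=\sum_i d_i^*d_i$. If $B$ is one of the operators $\sum f_{ij}d_id_j$, $\sum f_{ij}d^*_id_j$ or $\sum f_{ij}d^*_id^*_j$, then
\begin{equation}\label{quad}
B^*B\leq \|f\|_2^2\,(\calN+2)\,.
\end{equation}
In the first two cases this follows, even without the $2$, from $\|\sum_i f_{ij}d_i\|^2=\sum_i|f_{ij}|^2$ and the Schwarz inequality in $j$. The third case follows from the first by taking adjoints on each eigenspace of $\calN$.

\section{Proof of Theorem~\ref{thm:main}: Upper Bound}\label{sec:up}

By continuity we may assume that $T>0$. For fixed $\phi$, let $\psi_a$ be a real orthonormal basis of eigenvectors of $h$, with eigenvalues $\varepsilon_a$ and annihilation operators $c_{a\sigma}$. Put $d_{a\sigma}=c_{a\sigma}$ if $\varepsilon_a>0$ and $d_{a\sigma}=c^*_{a\sigma}$ otherwise. Then
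\begin{equation}\label{split}
H = H^\BO + X\,,\qquad X = X(\phi)=\sum_{a,\sigma}|\varepsilon_a|\, d^*_{a\sigma}d_{a\sigma}\geq 0\,.
\end{equation}

We use a trial state of the Born-Huang form \cite{BH}. The Fermi sea is a discontinuous function of $\phi$, so we replace it by a BCS state. Let
\begin{equation}\label{def:Delta}
\Delta=\omega L^{3/2}\,,
\end{equation}
and fix a smooth real function $\vartheta$ that equals $\pi/2$ on $(-\infty,-1]$ and $0$ on $[1,\infty)$. For a real symmetric matrix $Y$, let
$$
\calA(Y)=\sum_{x,y}Y_{xy}\left( c^*_{x\uparrow}c^*_{y\downarrow}-c_{y\downarrow}c_{x\uparrow}\right)\,.
$$
With $\Theta=\vartheta(h/\Delta)$, $\vartheta_a=\vartheta(\varepsilon_a/\Delta)$ and $\Omega$ the vacuum, we define
\begin{equation}
\Phi_\phi = e^{\calA(\Theta)}\Omega = \prod_a\left( \cos\vartheta_a+\sin\vartheta_a\, c^*_{a\uparrow}c^*_{a\downarrow}\right)\Omega\,.
\end{equation}
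This is a unit vector with real coefficients which depends smoothly on $\phi$. In particular, $\langle\Phi,\partial_x\Phi\rangle=0$, where $\partial_x=\partial/\partial\phi_x$. Since only levels with $|\varepsilon_a|<\Delta$ are excited, $\langle\Phi,X\Phi\rangle\leq 2\Delta\Tr\Pi_\Delta$.

The map $\chi(\phi)\mapsto\chi(\phi)\Phi_\phi$ is an isometry and hence preserves the entropy. Applying it to the Gibbs state of $H^\BO$, we obtain
\begin{equation}\label{up1}
F\leq F^\BO + 2\Delta\,\Ex\Tr\Pi_\Delta + \frac{\omega^2}2\,\Ex\sum_x\|\partial_x\Phi\|^2\,.
\end{equation}

To bound the last term, we use Duhamel's formula
$$
\partial_x\Phi=\int_0^1 e^{(1-s)\calA(\Theta)}\,\calA(\partial_x\Theta)\,\Omega_s\,ds\,,\qquad \Omega_s=e^{s\calA(\Theta)}\Omega\,.
$$
The vector $\Omega_s$ is the vacuum of the operators $\gamma_{a\sigma}=e^{s\calA(\Theta)}c_{a\sigma}e^{-s\calA(\Theta)}$. Expressing the $c_{a\sigma}$ in terms of these, one finds
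$$
\calA(Y)\,\Omega_s=\sum_{a,b}\langle\psi_a,Y\psi_b\rangle\cos\big(s(\vartheta_a-\vartheta_b)\big)\,\gamma^*_{a\uparrow}\gamma^*_{b\downarrow}\,\Omega_s\,.
$$
The norm of this vector is at most $\|Y\|_2$, and therefore
\begin{equation}
\|\partial_x\Phi\|^2\leq\|\partial_x\Theta\|_2^2=\sum_{a,b}\left(\frac{\vartheta_a-\vartheta_b}{\varepsilon_a-\varepsilon_b}\right)^2\psi_a(x)^2\psi_b(x)^2\,,
\end{equation}
where the quotient is read as a derivative if $\varepsilon_a=\varepsilon_b$.

The quotient is always bounded by $C/\Delta$. If it is non-zero and $|\varepsilon_a|>2\Delta$, then $|\varepsilon_a-\varepsilon_b|\geq|\varepsilon_a|/2$, and similarly with $a$ and $b$ exchanged. Hence its absolute value is at most $C/\max\{\Delta,|\varepsilon_a|,|\varepsilon_b|\}$. With $\Delta_k=2^k\Delta$, this gives
\begin{equation}
\|\partial_x\Phi\|^2\leq C\sum_{k\geq0}\Delta_k^{-2}\,(\Pi_{\Delta_k})_{xx}^2\,.
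\end{equation}
Since $(\Pi_E)_{xx}$ is non-decreasing in $E$ and at most $1$, Theorem~\ref{thm:dos} implies
$$
\Ex\sum_x\|\partial_x\Phi\|^2\leq CN\sum_{k\geq 0}\frac{\min\{1,\Delta_k^2+E_0^2\}}{\Delta_k^2}\leq CN\left( L+\frac{E_0^2}{\Delta^2}\right)\leq CNL^3\,.
$$
By (\ref{dos1}), the second term on the right side of (\ref{up1}) is at most $CN\Delta^2=CN\omega^2L^3$. This proves the upper bound in (\ref{main:en}).

\section{Proof of Theorem~\ref{thm:main}: Lower Bound}\label{sec:low}

At $T=0$ the inequality $F\geq F^\BO$ is immediate from (\ref{split}); it is due to Brattsev and Epstein \cite{Ep}. We need a version with a non-negative remainder. Together with the upper bound, the remainder controls the pairing in all states of low free energy, as in the a priori estimates of \cite[Sect.~6]{FHSS} for the BCS functional. We write $\langle\,\cdot\,\rangle$ for expectation values in $\varrho$.

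\subsection{Step 1}

\begin{Lemma}\label{lem:low}
For every state $\varrho$ and every $E>0$ with $E\geq T$,
\begin{equation}\label{low}
\F(\varrho)\geq F^\BO+\tfrac12\langle X\rangle+\big\langle\Tr(E-|h|)_+\big\rangle-9NE^2\,.
\end{equation}
\end{Lemma}

\begin{proof}
We have to show that the free energy of $H^\BO+\frac12X-\Tr(E-|h|)_+$ is at least $F^\BO-9NE^2$. For $T>0$ we write its partition function by means of the Feynman-Kac formula \cite{Si}. Along a closed path $\phi_\tau$, the electrons contribute the trace of a time-ordered exponential. By H\"older's inequality, the absolute value of this trace is at most
$$
\exp\left( T\int_0^\beta\ln\Tr_{\mathfrak F}\, e^{-\beta X(\phi_\tau)/2}\,d\tau\right)\,.
$$
The free energy in question is therefore at least that of the operator $H^\BO-\Tr w(h)$ on $L^2(\R^\Lambda)$, where
$$
w(\varepsilon)=(E-|\varepsilon|)_++2T\ln\big(1+e^{-|\varepsilon|/(2T)}\big)\leq b\,e^{-|\varepsilon|/b}\,,\qquad b=3E\,.
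$$
For $T=0$ the same holds, without the second term in $w$, because $X\geq0$.

The probability measure $\mu(ds)=(2b)^{-1}e^{-|s|/b}ds$ has variance $2b^2$ and satisfies $\int|\varepsilon+s|\,\mu(ds)=|\varepsilon|+b\,e^{-|\varepsilon|/b}$. With $\mathbf 1=(1,\dots,1)$, the bound on the Hessian of $V_0$ thus gives
$$
V(\phi)-\Tr w(h)\geq\int V(\phi+s\mathbf 1)\,\mu(ds)-Nb^2\,.
$$
The free energy is a concave function of the potential, and it does not change when the potential is translated. This proves the lemma.
\end{proof}

Letting $E$ decrease to $T$, we obtain the lower bound in (\ref{main:en}).

\subsection{Step 2}

Assume now (\ref{main:app}), and let $\Delta\geq\omega\geq T$ be as in (\ref{def:Delta}). By the upper bound, $\F(\varrho)-F^\BO\leq CN\Delta^2$. We apply Lemma~\ref{lem:low} with $\Delta$, and then with $2(E+\Delta)$, in place of $E$. The result is
\begin{equation}\label{apriori}
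\langle X\rangle\leq CN\Delta^2\,,\qquad\langle\Tr\Pi_E\rangle\leq CN(E+\Delta)\quad\text{for all $E>0$}\,.
\end{equation}
The number of excitations $\calN=\sum_{a,\sigma}d^*_{a\sigma}d_{a\sigma}$ is bounded by $X/\Delta+2\Tr\Pi_\Delta$. Hence
\begin{equation}\label{exc}
\langle\calN\rangle\leq CN\Delta\,.
\end{equation}

Let $B$ be as in (\ref{def:N0}). For fixed $\phi$ we express $B$ in the basis $\psi_a$, which does not change $\|f\|_2$, and then in terms of the $d_{a\sigma}$. This yields a sum of four operators of the kind considered in (\ref{quad}). No constant arises from normal ordering, since the two indices in a mixed term are distinct. Thus $B^*B\leq16(\calN+2)$ for every $\phi$, and (\ref{main:N0}) follows from (\ref{exc}).

It remains to prove (\ref{main:m}). Since the $\psi_a$ are real, $P=\sum_ac_{a\downarrow}c_{a\uparrow}=P_+-P_-^*$, where $P_+$ and $P_-$ are the sums of $d_{a\downarrow}d_{a\uparrow}$ over the levels with $\varepsilon_a>0$ and $\varepsilon_a\leq0$, respectively. We have $P_-P_-^*\leq P_-^*P_-+N$. The Schwarz inequality with weights $|\varepsilon_a|+\Delta$ therefore gives
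$$
P^*P\leq2P_+^*P_++2P_-^*P_-+2N\leq S\,(X+\Delta\calN)+2N\,,
$$
with the scalar function
$$
S=\Tr\frac1{|h|+\Delta}=\int_0^\infty\frac{\Tr\Pi_E}{(E+\Delta)^2}\,dE\,.
$$
From (\ref{apriori}) and $\Tr\Pi_E\leq N$ we get $\langle S\rangle\leq CNL$. The square root is operator monotone, and hence
$$
N m(\varrho)\leq\langle S\rangle^{1/2}\langle X+\Delta\calN\rangle^{1/2}+\sqrt{2N}\leq CN\Delta L^{1/2}+\sqrt{2N}\,.
$$
This is (\ref{main:m}). Theorem~\ref{thm:main} is thus reduced to Theorem~\ref{thm:dos}.

\section{Stability of the Lattice}\label{sec:stab}

By the Feynman-Kac formula, the Gibbs state of $H^\BO$ defines a probability measure on paths $(\phi_\tau)_{0\leq\tau\leq\beta}$ with $\phi_\beta=\phi_0$. Each $\phi_\tau$ has distribution $\nu$. Given $\phi_0$, the path is a Brownian bridge with variance parameter $\omega^2$, weighted by $\exp(-\int_0^\beta V(\phi_\tau)d\tau)$.

Let $\tau_0=1/(3\omega)$, so that $3\tau_0\leq\beta$. We set
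\begin{equation}
\phi=\phi_0\,,\qquad\phi'=\phi_\tau\,,
\end{equation}
where $\tau$ is uniformly distributed on $[\tau_0,2\tau_0]$ and independent of the path. A prime will always indicate that a quantity is evaluated at $\phi'$. We write $\Ex$ also for the expectation over the pair $(\phi,\phi')$, and $\Ex_\phi$ for the conditional expectation given $\phi$.

We need two properties of this pair. The first is that $\phi'$ is close to $\phi$. It is a form of the standard double commutator sum rule.

\begin{Lemma}\label{lem:close}
Let $f$ be a smooth and bounded function on $\R^\Lambda$, with bounded gradient and with values in a Euclidean space. Then
\begin{equation}\label{close}
\Ex\,|f|^2\leq\Ex\,\langle f(\phi),f(\phi')\rangle+\frac\omega2\,\Ex\sum_y|\partial_yf|^2\,.
\end{equation}
\end{Lemma}

\begin{proof}
We may assume that $f$ is scalar. Let $\chi_k$ and $e_k$ be the eigenfunctions and eigenvalues of $H^\BO$, let $Z=\sum_ke^{-\beta e_k}$, and let $f_{kl}=\langle\chi_k,f\chi_l\rangle$. For fixed $\tau$,
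\begin{align*}
\Ex\,f^2-\Ex\, f(\phi_0)f(\phi_\tau)&=\frac1Z\sum_{k,l}|f_{kl}|^2e^{-\beta e_k}\big(1-e^{-\tau(e_l-e_k)}\big)\\
&\leq\frac\tau Z\sum_ke^{-\beta e_k}\big\langle f\chi_k,(H^\BO-e_k)f\chi_k\big\rangle=\frac{\tau\omega^2}2\,\Ex\,|\nabla f|^2\,.
\end{align*}
Since $\tau\leq1/\omega$, the claim follows.
\end{proof}

The second property is that $\phi'$ is stable against every displacement chosen with knowledge of $\phi$. The proof shifts the path in two opposite directions, a device familiar from Pfister's proof of the Mermin-Wagner theorem \cite{Pf}.

\begin{Lemma}\label{lem:stab}
For all $\phi,v\in\R^\Lambda$ and all $E,s>0$,
\begin{equation}\label{stab}
\Ex_\phi\Tr\big(\Pi_E'\,v\,\Pi_E'-s\big)_+\leq\frac{30\,E}s\,|v|^2\,.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\calD(\phi,v)=\Tr\big(|h+v|+|h-v|-2|h|\big)$, which is non-negative by the triangle inequality. By Assumption~\ref{as},
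\begin{equation}\label{semi}
V(\phi+v)+V(\phi-v)-2V(\phi)\leq|v|^2-\calD(\phi,v)\,.
\end{equation}
Let $\eta(\tau)$ be the continuous function that vanishes at $0$ and on $[3\tau_0,\beta]$, equals $1$ on $[\tau_0,2\tau_0]$, and is linear in between. Then
$$
\int_0^\beta\big(\eta^2+\omega^{-2}\dot\eta^2\big)\,d\tau=\big(\tfrac53+18\big)\tau_0\leq20\,\tau_0\,.
$$

Let $\mathbb W$ be the law of the unweighted bridge from $\phi$ to $\phi$. By the Cameron-Martin formula, the integral $\int e^{-\int V(\phi_\tau)d\tau}\,d\mathbb W$ equals
$$
\int\exp\left(-\int V(\phi_\tau\pm\eta v)\,d\tau\mp\frac1{\omega^2}\int\dot\eta\,v\cdot d\phi_\tau-\frac{|v|^2}{2\omega^2}\int\dot\eta^2\,d\tau\right)d\mathbb W
$$
for either sign. By the Schwarz inequality, it is at least the integral of the geometric mean of the two integrands. The terms linear in $v$ cancel in this mean, and (\ref{semi}) yields
$$
\Ex_\phi\exp\left(\frac12\int_0^\beta\calD\big(\phi_\tau,\eta(\tau)v\big)\,d\tau\right)\leq e^{10\,\tau_0|v|^2}\,.
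$$
We restrict the time integral to $[\tau_0,2\tau_0]$ and use Jensen's inequality. This gives
\begin{equation}\label{stabD}
\Ex_\phi\,\calD(\phi',v)\leq20\,|v|^2\,.
\end{equation}

Next we bound $\calD$ from below. Let $Q$ be the spectral projection of $\Pi_Ev\Pi_E$ for $(3E,\infty)$. Then $Q\leq\Pi_E$, and hence $\|hQ\|_1\leq E\Tr Q$. Let $J=(1-Q)\,{\rm sgn}(h)\,(1-Q)$. Multiplying out, we see that $\Tr hJ\geq\Tr|h|-3E\Tr Q$. Since $J\pm Q$ has norm at most one, $\Tr|h\pm v|\geq\Tr(h\pm v)(J\pm Q)$. Adding these two inequalities, we find
$$
\calD(\phi,v)\geq2\Tr vQ-6E\Tr Q=2\Tr\big(\Pi_Ev\Pi_E-3E\big)_+\,.
$$
Together with (\ref{stabD}), this proves (\ref{stab}) for $s=3E$. The general case follows by replacing $v$ with $3Ev/s$.
\end{proof}

The choice $v=\mathbf 1$ and $s=1/2$ in (\ref{stab}) proves (\ref{dos1}). We shall also need a Hilbert-Schmidt version of Lemma~\ref{lem:stab}. Define
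\begin{equation}
R_E=\frac E{\sqrt{h^2+E^2}}\,,\qquad A_E=R_E\circ R_E\geq0\,,
\end{equation}
and note that
\begin{equation}\label{dyadic}
R_E\leq\sum_{k\geq0}2^{-k}\,\Pi_{2^kE}\,,\qquad\tfrac12\Pi_E\leq R_E^2\leq\sum_{k\geq0}4^{1-k}\,\Pi_{2^kE}\,.
\end{equation}

\begin{Lemma}\label{lem:A}
There is a universal constant $C_1\geq1$ such that, for all $\phi$, all $E\geq\omega$ and all $v\in\R^\Lambda$ with non-negative entries,
\begin{equation}\label{stabA}
\Ex_\phi\,\langle v,A_E'v\rangle\leq C_1LE\,|v|^2\,.
\end{equation}
\end{Lemma}

\begin{proof}
We first show that
\begin{equation}\label{stabP}
\Ex_\phi\,\|\Pi_E'v\Pi_E'\|_2^2\leq CLE\,|v|^2\,.
\end{equation}
This is trivial for $E\geq1$, so let $E<1$. For $s>0$ we write $v=v^{(1)}+v^{(2)}+v^{(3)}$, where the three vectors contain the entries of $v$ in $[0,s/2]$, in $(s/2,s/E]$ and in $(s/E,\infty)$, respectively. Then
$$
\Tr\big(\Pi_E'v\Pi_E'-s\big)_+\leq\Tr\big(\Pi_E'v^{(2)}\Pi_E'-s/2\big)_++\sum_xv^{(3)}_x\,.
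$$
We use Lemma~\ref{lem:stab} for the first term, together with the identity $\|Y\|_2^2=2\int_0^\infty\Tr(Y-s)_+\,ds$ for $Y\geq0$. The left side of (\ref{stabP}) is thus at most
$$
2\sum_x\left(60\,E\,v_x^2\int_{Ev_x}^{2v_x}\frac{ds}s+E\,v_x^2\right)=2E\big(60\ln(2/E)+1\big)|v|^2\,.
$$
Since $E\geq\omega$, this proves (\ref{stabP}).

Now $\langle v,A_Ev\rangle=\|v^{1/2}R_Ev^{1/2}\|_2^2$ and $\|v^{1/2}\Pi_Ev^{1/2}\|_2=\|\Pi_Ev\Pi_E\|_2$. By (\ref{dyadic}), (\ref{stabP}) and the triangle inequality, the square root of the left side of (\ref{stabA}) is at most $\sum_{k\geq0}2^{-k}(CL\,2^kE)^{1/2}|v|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dos}}\label{sec:pf}

It remains to prove (\ref{dos2}). The test vector in Lemmas~\ref{lem:stab} and~\ref{lem:A} may depend on $\phi$, but the Hamiltonian is evaluated at $\phi'$. Lemma~\ref{lem:close} bridges this difference at the price of a gradient term. We therefore look for a family of functions whose gradients are controlled by the family itself. The powers of the kernel introduced in Step~1 have this property.

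\subsection{Step 1}

Let $G=(h-iE)^{-1}$, and define
\begin{equation}
(K_E)_{xy}=E^2|G_{xy}|^2\,,\qquad\rho_x=(R_E^2)_{xx}\,.
\end{equation}
Up to normalization, $K_E$ is the contribution of the frequency $E$ to the kernel of the linearized BCS equation \cite{dG}. We omit the subscript $E$ when no confusion can arise.

Since $h$ is real, $G$ is a symmetric matrix, and $R^2=E^2GG^*$ has the entries $E\im G_{xy}$. The matrix $K$ is symmetric and has non-negative entries, with row sums $\rho_x\leq1$. In particular, its operator norm is at most $1$. It need not be positive semi-definite, but it is dominated by $A$, which in turn is dominated by the kernels at larger $E$.

\begin{Lemma}\label{lem:comp}
For $u,v\in\R^\Lambda$,
\begin{equation}\label{KA}
\langle u,Kv\rangle^2\leq\langle u,Au\rangle\,\langle v,Av\rangle\,.
\end{equation}
For even $n\geq2$,
\begin{equation}\label{scales}
\tn{K_E}_n\leq\tn{A_E}_n\leq64\sum_{k\geq1}8^{-k}\,\tn{K_{4^kE}}_n\,.
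\end{equation}
\end{Lemma}

\begin{proof}
We have $EG=R^{1/2}WR^{1/2}$ with a unitary $W$. Hence
$$
\langle u,Kv\rangle=E^2\Tr uGvG^*=\Tr\big[(R^{1/2}uR^{1/2})\,W\,(R^{1/2}vR^{1/2})\,W^*\big]\,.
$$
Since $\|R^{1/2}uR^{1/2}\|_2^2=\langle u,Au\rangle$, this gives (\ref{KA}). It follows that $K=A^{1/2}ZA^{1/2}$ for a contraction $Z$, and H\"older's inequality yields the first bound in (\ref{scales}).

For the second bound we use that
$$
R_E\leq Y:=8\sum_{k\geq1}4^{-k}R_{4^kE}^2\,.
$$
For an eigenvalue $\varepsilon$ of $h$, this is seen by keeping only the smallest $k\geq1$ with $|\varepsilon|\leq4^kE$. By (\ref{schur}), $A_E\leq Y\circ Y$. Since $(R^2)_{xy}^2\leq K_{xy}$ at every scale, the Schwarz inequality gives $Y_{xy}^2\leq64\sum_{k\geq1}8^{-k}(K_{4^kE})_{xy}$. Now apply (\ref{entry}) and the triangle inequality.
\end{proof}

\begin{Lemma}\label{lem:grad}
For every $\phi$ and every integer $j\geq1$,
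\begin{equation}\label{grad}
\sum_y|\partial_y\rho|^2\leq\frac{\Tr K^2}{E^2}\,,\qquad\sum_y\|\partial_y(K^j)\|_2^2\leq\frac{4j^2}{E^2}\Tr K^{2j+1}\,.
\end{equation}
\end{Lemma}

\begin{proof}
For a fixed vector $v$ we have $(Kv)_x=E^2(GvG^*)_{xx}$, and the resolvent identity gives
\begin{equation}\label{dK}
\big((\partial_yK)v\big)_x=-2E^2\re\big[G_{xy}\,(GvG^*)_{yx}\big]\,.
\end{equation}
For $v=\mathbf 1$ this reads $\partial_y\rho_x=-2E\re G_{xy}\im G_{xy}$. Hence $|\partial_y\rho_x|\leq K_{xy}/E$, which proves the first inequality.

If $v$ has non-negative entries, the matrix $GvG^*$ is positive semi-definite. With $u=Kv$, we then infer from (\ref{dK}) that
$$
\big|\big((\partial_yK)v\big)_x\big|\leq\frac2E\sqrt{K_{xy}\,u_x\,u_y}\,.
$$
Let $i\geq0$. Using that $K^{2i}$ has non-negative entries, and the Schwarz inequality for the sum over $y$, we obtain
\begin{align*}
\sum_y\big|K^i(\partial_yK)v\big|^2&\leq\frac4{E^2}\sum_{x,z}(K^{2i})_{xz}\sqrt{u_x\,(Ku)_z}\,\sqrt{u_z\,(Ku)_x}\\
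&\leq\frac4{E^2}\,\langle u,K^{2i+1}u\rangle\,.
\end{align*}
The last step is the arithmetic-geometric mean inequality. We let $v$ run through the columns of $K^l$, with $i+l=j-1$, and sum. This gives
$$
\sum_y\|K^i(\partial_yK)K^l\|_2^2\leq\frac4{E^2}\Tr K^{2j+1}\,.
$$
Since $\partial_y(K^j)$ is the sum of $j$ such terms, the second inequality follows.
\end{proof}

\subsection{Step 2}

We now bound high moments of $K$.

\begin{Lemma}\label{lem:mom}
There are universal constants $C_2,C_3\geq1$ such that
\begin{equation}\label{mom}
\tn{K_E}_n\leq C_2LE
\end{equation}
whenever $n\geq2$ is even and $E\geq C_3Ln^2\omega$.
\end{Lemma}

\begin{proof}
Let $n=2j$ and $E\geq\omega$. We apply Lemma~\ref{lem:close} to $f=K^j$, with the Hilbert-Schmidt scalar product. By Lemma~\ref{lem:grad},
\begin{equation}\label{mom1}
\Ex\Tr K^n\leq\Ex\Tr K^j(K')^j+\frac{\omega n^2}{E^2}\,\Ex\Tr K^{n+1}\,.
\end{equation}

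Let $u^z$ and $v^z$, $z\in\Lambda$, be the columns of $K^j$ and $(K')^{j-1}$, respectively. Then $\Tr K^j(K')^j=\sum_z\langle u^z,K'v^z\rangle$. The vectors $u^z$ have non-negative entries and depend only on $\phi$. Hence (\ref{KA}) and Lemma~\ref{lem:A} give
\begin{align*}
\Ex\Tr K^j(K')^j&\leq\Big(\Ex\sum_z\langle u^z,A'u^z\rangle\Big)^{1/2}\Big(\Ex\sum_z\langle v^z,A'v^z\rangle\Big)^{1/2}\\
&\leq\big(C_1LE\,\Ex\Tr K^n\big)^{1/2}\big(\Ex\Tr K^{n-2}A\big)^{1/2}\,.
\end{align*}
By H\"older's inequality and the first bound in (\ref{scales}),
$$
\Ex\Tr K^{n-2}A\leq N\,\tn{K}_n^{n-2}\,\tn{A}_{2n}\,,\qquad\Ex\Tr K^{n+1}\leq N\,\tn{K}_n^{n-1}\,\tn{A}_{2n}^2\,.
$$
We insert these bounds into (\ref{mom1}) and divide by $N\tn{K}_n^{n-1}$. The result is
\begin{equation}\label{mom2}
\tn{K_E}_n\leq\big(C_1LE\,\tn{A_E}_{2n}\big)^{1/2}+\frac{\omega n^2}{E^2}\,\tn{A_E}_{2n}^2\,.
\end{equation}

Let $C_2=2^8C_1$ and $C_3=2^{13}C_2$, and call $(E,n)$ admissible if it satisfies the conditions of the lemma. We show by induction on $l\geq0$ that (\ref{mom}) holds for all admissible pairs with $E\geq4^{-l}$. For $l=0$ this is clear, since the operator norm of $K$ is at most $1$.

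Let $(E,n)$ be admissible, with $E\geq4^{-l-1}$. For every $k\geq1$ the pair $(4^kE,2n)$ is admissible and is covered by the induction hypothesis. Hence (\ref{scales}) gives
\begin{equation}\label{momA}
\tn{A_E}_{2n}\leq64\,C_2LE\sum_{k\geq1}2^{-k}=64\,C_2LE\,.
\end{equation}
From (\ref{mom2}) we conclude that
$$
\tn{K_E}_n\leq8\,(C_1C_2)^{1/2}LE+2^{12}C_2^2L^2n^2\omega\leq\tfrac12C_2LE+\tfrac12C_2LE\,,
$$
which closes the induction.
\end{proof}

\subsection{Step 3}

Let $C_0\geq9C_3$, to be fixed below, and recall that $E_0=C_0\,\omega L^3$. Define
$$
r(E)=\big(N^{-1}\,\Ex\,|\rho|^2\big)^{1/2}\,,\qquad b=\sup_{E\geq E_0}\frac{r(E)}E\,.
$$
The supremum is finite since $r(E)\leq1$. In view of (\ref{dyadic}), the estimate (\ref{dos2}) follows once we show that $b\leq C$. Fix $E\geq E_0$. Lemmas~\ref{lem:close} and~\ref{lem:grad} give
\begin{equation}\label{fin1}
r(E)^2\leq N^{-1}\,\Ex\,\langle\rho,\rho'\rangle+\frac\omega{E^2}\,\tn{K}_2^2\,.
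\end{equation}

For the first term we apply Lemma~\ref{lem:stab} with $v=\rho$. Together with (\ref{dos1}), it shows that for all $\tilde E,s>0$
\begin{align*}
\Ex\Tr\rho\,\Pi'_{\tilde E}&\leq\Ex\Tr\big(\Pi'_{\tilde E}\,\rho\,\Pi'_{\tilde E}-s\big)_++s\,\Ex\Tr\Pi'_{\tilde E}\\
&\leq N\tilde E\left(\frac{30\,r(E)^2}s+120\,s\right)\,.
\end{align*}
We take $s=r(E)$ and $\tilde E=2^kE$. Since $\langle\rho,\rho'\rangle=\Tr\rho\,(R_E')^2$, summation over $k$ with the weights in (\ref{dyadic}) yields
\begin{equation}\label{fin2}
N^{-1}\,\Ex\,\langle\rho,\rho'\rangle\leq CE\,r(E)\leq CE^2b\,.
\end{equation}

For the second term in (\ref{fin1}), choose an even $n$ with $L\leq n\leq3L$. Then $(E,n)$ is admissible, and $\tn{A}_n\leq64\,C_2LE$ by (\ref{scales}) and Lemma~\ref{lem:mom}. We apply the inequality $a^2\leq sa+s^{2-n}a^n$, valid for $a\geq0$, to the eigenvalues of $A$, with $s=64\,e\,C_2LE$. Since $e^{-n}\leq e^{-L}\leq\omega\leq E$, this gives
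$$
\tn{K}_2^2\leq\tn{A}_2^2\leq s\,\tn{A}_1+s^2e^{-n}\leq CLE\,\tn{A}_1+CL^2E^3\,.
$$
Moreover, $\Tr A=\sum_xR_{xx}^2$. By (\ref{dyadic}) and the triangle inequality,
$$
\tn{A}_1^{1/2}\leq\sum_{k\geq0}2^{-k}\min\big\{1,\,2^{k+1}Eb\big\}\leq CLE\,(1+b)\,.
$$
Here we used that there are at most $CL$ terms with $2^kE\leq1$, and that the remaining terms add up to at most $2E$. Hence
\begin{equation}\label{fin3}
\tn{K}_2^2\leq CL^3E^3(1+b)^2\,.
\end{equation}

We insert (\ref{fin2}) and (\ref{fin3}) into (\ref{fin1}), divide by $E^2$ and take the supremum over $E\geq E_0$. We arrive at
$$
b^2\leq Cb+\frac C{C_0}\,(1+b)^2\,,
$$
with $C$ independent of $C_0$. If $C_0\geq4C$, then $b$ is bounded by a universal constant. This proves Theorem~\ref{thm:dos}, and with it Theorem~\ref{thm:main}.

\end{document}
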